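\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\A}{\mathcal{A}}
\newcommand{\decaytoK}{\Lambda_b^0\to K^- J/\psi p}
\newcommand{\decaytopi}{\Lambda_b^0\to \pi^- J/\psi p}

\begin{document}

\title{Triangle singularities, the edge of the Dalitz plot\\ and the $P_c$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Triangle diagrams with $\chi_{c1}p$ rescattering have been suggested as an origin
of the structures around 4.45~GeV in $\Lambda_b\to J/\psi p\,h$, $h=K,\pi$, with a
strength that was left undetermined. We derive an identity that governs both
their shape and their strength. Up to an explicit, less singular remainder, the
energy derivative of the $J/\psi p$ amplitude is the product of a kinematic factor,
the $\chi_{c1}p\to J/\psi p$ amplitude, and the full $\Lambda_b\to\chi_{c1}p\,h$
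amplitude on the edge of its Dalitz plot. Within the Khuri--Treiman framework this
holds for any number of resonances, with arbitrary spins, widths and phases, and
to all orders in the rescattering. It yields an optimal bound on the slope of the
$J/\psi p$ spectrum, an optical theorem for the Dalitz density, and a test of the
Argand diagram. We estimate that a broad bump in the pionic decay needs a
rescattering cross section of only a few mb. A peak with the central parameters
of the $P_c(4457)$ needs an edge density about ten times the average, even at the
$S$-wave unitarity limit.
\end{abstract}

\newpage

The LHCb Collaboration found in 2015 a narrow peak, the $P_c(4450)$, in the
$J/\psi p$ spectrum of the decay $\decaytoK$~\cite{LHCb15}. A larger sample
revealed the $P_c(4312)$ and resolved the original peak into two structures
with~\cite{LHCb19}
\begin{align}
 M_{P_c(4440)}&=\big(4440.3\pm1.3^{+4.1}_{-4.7}\big)~\text{MeV}, &
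 \Gamma_{P_c(4440)}&=\big(20.6\pm4.9^{+8.7}_{-10.1}\big)~\text{MeV},\nonumber\\
 M_{P_c(4457)}&=\big(4457.3\pm0.6^{+4.1}_{-1.7}\big)~\text{MeV}, &
 \Gamma_{P_c(4457)}&=\big(6.4\pm2.0^{+5.7}_{-1.9}\big)~\text{MeV}.
 \label{eq:data}
\end{align}
There is also evidence, with much lower statistics, for exotic contributions to
$\decaytopi$~\cite{LHCb14,LHCb16}. The peaks are commonly interpreted as
$\Sigma_c\bar D^{(*)}$ molecules (see, e.g., Refs.~\cite{Du,WangDu}), but
kinematic explanations remain under discussion~\cite{Nakamura,Burns}.

The first such explanation used a triangle singularity~\cite{Landau,Coleman} (see
Ref.~\cite{review} for a review). The $\Lambda_b$ decays into $\chi_{c1}\Lambda^*$,
and the proton from $\Lambda^*\to K^-p$ rescatters with the $\chi_{c1}$. For the
$\Lambda^*(1890)$ the singularity lies at the $\chi_{c1}p$ threshold,
4448.9~MeV~\cite{Guo15,Liu15}. Guo, Mei{\ss}ner, Nieves and Yang~\cite{Guo16}
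showed that the $N^*(1875)$ and $N^*(1900)$ play the same role in $\decaytopi$.
They described the bump in that decay with a scalar loop of fitted normalization,
and proposed to compare the peak widths in the two decays. Spins were included in
Ref.~\cite{Bayar}. In these works the line shape depends on the resonances one
selects, and the strength depends on unknown weak and strong couplings.

Two limits of the general problem are well understood. At threshold, the
coefficient of the square-root cusp is a production amplitude times a scattering
length~\cite{Wigner,Cabibbo}. At the triangle singularity of a narrow resonance,
the coefficient of the logarithm follows from Schmid's theorem~\cite{Schmid}, which
Szczepaniak extended to coupled channels~\cite{Szczepaniak}. Finite widths and
repeated rescattering have been studied in models~\cite{Debastiani,Sakthivasan}.
A recent survey of twelve vertex structures~\cite{WangLiuZhao} works out both
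limits, and notes that they are separate local expansions. Neither is sufficient
for the $P_c$ problem, where the two singularities overlap and several broad
resonances interfere.

Here we derive a single relation, Eq.~\eqref{eq:main} below, which contains both
limits and holds throughout the threshold region. The masses, widths, spins and
couplings of the resonances enter its singular term only through the physical
amplitude for $\Lambda_b\to\chi_{c1}p\,h$, $h=K^-,\pi^-$, at one point of the edge
of the Dalitz plot. Both of these decays have been observed~\cite{LHCb17,LHCb21}.
The mechanism of Refs.~\cite{Guo15,Guo16} can therefore be tested without a model
for the $\Lambda^*$ or $N^*$ spectrum.

We start with the kinematics. Let $M$ be the $\Lambda_b$ mass, and label the
$\chi_{c1}$ and the proton by 2 and 3. In their center-of-mass frame the proton has
momentum $\bm k$, and $W=\sqrt s=E_2+E_3$. The meson $h$ and the $\Lambda_b$ have
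energies $E_h=(M^2-m_h^2-s)/(2W)$ and $E_0=W+E_h$, and the common momentum
$-q\hat{\bm z}$. The squared $ph$ mass and its largest value at fixed $s$ are
\begin{equation}
 t=m_3^2+m_h^2+2E_3E_h+2qk_z\,,\qquad
 \tau(k)=m_3^2+m_h^2+2E_3E_h+2qk\,.
 \label{eq:tau}
\end{equation}
By the edge we mean the curve $t=\tau(k)$, on which $\bm k=k\hat{\bm z}$. The
opposite boundary of the Dalitz plot is $t=\tau(-k)$. We introduce the velocities
$v_{2,3}=k/E_{2,3}$ and $v_{0,h}=q/E_{0,h}$. From $dE_h/dk=-E_0v_2/E_3$ and
$dq/dE_h=1/v_h$ one finds
\begin{equation}
 \frac{d\tau}{dk}=2q\,w\,,\qquad
 w=\Big(1-\frac{v_2}{v_0}\Big)\Big(1+\frac{v_3}{v_h}\Big).
 \label{eq:w}
\end{equation}

Since $w=1$ at threshold, there is a disc $|k|\le\Lambda$ in which the energies and
$q$ are analytic in $k^2$ and ${\rm Re}\,(d\tau/dk)>0$. Integrating upwards from
the real axis, where $\tau$ is real, gives
\begin{equation}
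 {\rm Im}\,\tau(k)>0\qquad\text{for}\quad {\rm Im}\,k>0,\quad |k|\le\Lambda\,.
 \label{eq:upper}
\end{equation}
For both decays one may take $\Lambda=0.4$~GeV, which covers
$4.34~\text{GeV}<W<4.55$~GeV.\footnote{In GeV units we use $M=5.6196$,
$m_2=3.51067$, $m_3=0.93827$, $m_K=0.49368$ and $m_\pi=0.13957$. At threshold,
$q_{\rm th}=1.200$ for the kaon and $1.315$ for the pion. For complex $|k|\le0.4$,
the bound $|E_i-m_i|\le m_i-(m_i^2-\Lambda^2)^{1/2}$, $i=2,3$, gives in turn
$|v_2|<0.115$, $|v_3|<0.48$, $|W-W_{\rm th}|<0.113$, $|E_0|<5.81$,
$|E_h-E_{h,\rm th}|<0.15$, $|1/v_h|<1.11$ and $|q-q_{\rm th}|<0.17$. The modulus of
the phase of $d\tau/dk=2(q-E_0v_2)(1+v_3/v_h)$ is thus below
$\arcsin0.71+\arcsin0.54<\pi/2$.}
We also refer to the image of this region in the $s$ plane as the disc.

For the dynamics we use the Khuri--Treiman framework~\cite{KT,Aitchison15} with
coupled channels~\cite{Szczepaniak}. Three assumptions are needed. First, the
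amplitude for $\Lambda_b\to\chi_{c1}p\,h$ has the form
\begin{equation}
 \A(s,\bm k)=f(s,\bm k)+Y(\bm k)F(s)\,,\qquad
 f(s,\bm k)=\sum_nP_n(s,\bm k)\,g_n(t)\,.
 \label{eq:amp}
\end{equation}
Spin indices, in the canonical basis, are suppressed. The $P_n$ are polynomials in
$\bm k$ with coefficients analytic in the disc, which covers covariant vertices for
any spin. The finitely many $g_n(t)$ are the full isobar amplitudes of the $ph$
system. We require only that they be analytic for ${\rm Im}\,t>0$ and continuous up
to the real axis. They may contain any number of resonances, nonresonant terms and
rescattering corrections.

The column vector $F$ collects the rescattered partial waves of $\chi_{c1}p$ and of
the open channels, such as $J/\psi p$. Any finite number of waves is allowed. The
row vector $Y$ has the entries $\sqrt{4\pi}\,k^\ell Y_{\ell m}(\hat{\bm k})$ for the
$\chi_{c1}p$ waves, and zero otherwise. We normalize $\A$ so that the Dalitz
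density $\rho=d^2\Gamma/ds\,dt$ is the azimuthal average of $\|\A\|^2$.

Second, the scattering matrix, with the factors $k^\ell$ of the $\chi_{c1}p$ waves
removed, is
\begin{equation}
 T=Z^{-1}V\,,\qquad Z=U-iV\kappa\,,
 \label{eq:T}
\end{equation}
where $U(s)$ and $V(s)$ are analytic in the disc. The diagonal matrix $\kappa$ has
the entries $k^{2\ell+1}$ for $\chi_{c1}p$ and the momenta $k_a$ for the open
channels. This is the usual parametrization by a Hermitian $K$-matrix,
$K=U^{-1}V$, which may have poles.

Third, $F$ is analytic in the upper and lower halves of the disc on the first
Riemann sheet. Its boundary values $F_\pm=F(s\pm i0)$ are continuous and obey
two-body unitarity,
\begin{equation}
 F_+-F_-=2i\,T_+\left[\kappa F_-+k\,\langle Y^\dagger f\rangle\right].
 \label{eq:unit}
\end{equation}
The angular brackets denote the average over $\hat{\bm k}$. Below the $\chi_{c1}p$
threshold only the open channels contribute to the right-hand side.\footnote{Crossed-channel
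terms in the open channels, such as tree-level $N^*$ exchange in $\decaytopi$, add
$\kappa L$ inside the square brackets, where $L$ are their partial waves. We assume
that they have no triangle singularity of their own in the disc, i.e., that $L$ is
analytic in its lower half. Adding $2iV\kappa_+L$ to $ZF$ in the lower half then
removes their contribution to Eq.~\eqref{eq:jump}, and
Eq.~\eqref{eq:sol} is unchanged on the physical side.}

The central step is to express the loop through a primitive of the tree amplitude.
The azimuthal average of a polynomial in $\bm k$ is a polynomial in $k^2$ and
$k_z$, and $k_z$ is linear in $t$. The azimuthal average of $Y^\dagger f$ is
therefore $\sum_nH_n(s,t)g_n(t)$, where the $H_n$ are polynomials in $t$ with
coefficients analytic in the disc. We fix a point $t_1$ in the upper half plane and
define
\begin{equation}
 \Phi(s,t)=\frac1{2q}\sum_n\int_{t_1}^{t}dt'\,H_n(s,t')\,g_n(t')\,,\qquad
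 \varphi(k)=\Phi\big(s(k),\tau(k)\big).
 \label{eq:Phi}
\end{equation}
By Eq.~\eqref{eq:upper}, $\varphi$ is analytic for ${\rm Im}\,k>0$, $|k|<\Lambda$,
however narrow the resonances are. Since $dt=2qk\,d\cos\theta$, we have
$2k\langle Y^\dagger f\rangle=\varphi(k)-\varphi(-k)$.

We now multiply Eq.~\eqref{eq:unit} by $Z_+$ and use that each entry of $\kappa$
changes sign across its cut. This gives
\begin{equation}
 Z_+F_+-Z_-F_-=iV\left[\varphi(k)-\varphi(-k)\right]\theta(k^2)\,.
 \label{eq:jump}
\end{equation}
The function $VI$ has the same discontinuity, where
\begin{equation}
 I(s)=\frac1\pi\int_{-\Lambda}^{\Lambda}\frac{l\,\varphi(l)\,dl}{l^2-k^2}
 =i\varphi(k)+\frac1\pi\int_{\mathcal C}\frac{l\,\varphi(l)\,dl}{l^2-k^2}\,,
 \qquad {\rm Im}\,k>0\,.
 \label{eq:I}
\end{equation}
In the second form the path has been deformed into the upper semicircle
$\mathcal C$ from $-\Lambda$ to $\Lambda$, picking up the pole at $l=k$. The
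integral over $\mathcal C$ is analytic in the disc. So is $b_0=ZF-VI$, by Morera's
theorem. We conclude that
\begin{equation}
 (U-iV\kappa)F=b(s)+iV\varphi(k)\,,\qquad
 b=b_0+\frac V\pi\int_{\mathcal C}\frac{l\,\varphi(l)\,dl}{l^2-k^2}\,,
 \label{eq:sol}
\end{equation}
with $b$ analytic in a region whose size does not depend on the resonance
parameters.

Next we differentiate Eq.~\eqref{eq:sol}. A prime denotes $d/ds$, and the subscript
$e$ denotes a value on the edge. There the azimuthal average is trivial, so that
$\varphi'=\tau'\,Y_e^\dagger f_e/(2q)+\partial_s\Phi$. The unobservable quantity
$f_e$ can be eliminated with Eq.~\eqref{eq:amp}, $f_e=\A_e-Y_eF$. Collecting terms,
we obtain our main result,
\begin{equation}
 \boxed{\;\frac{dF}{ds}=\frac{i}{2q}\,\frac{d\tau}{ds}\;T\,Y_e^\dagger\,\A_e+R\;}
 \label{eq:main}
\end{equation}
with
\begin{equation}
 R=Z^{-1}\Big[b'-U'F+iV'(\varphi+\kappa F)+iV(\partial_s\Phi+DF)\Big],\qquad
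 D=\kappa'-\frac{\tau'}{2q}\,Y_e^\dagger Y_e\,.
 \label{eq:R}
\end{equation}
Here $TY_e^\dagger$ is the complete on-shell scattering amplitude for a
$\chi_{c1}p$ pair colliding along $\hat{\bm z}$. The factor $\A_e$ is the complete
decay amplitude, including rescattering. Equations~\eqref{eq:main}
and~\eqref{eq:R} are exact under the three assumptions.

The remainder is free of both leading singularities. At threshold, $\kappa'$ and
$\tau'$ diverge like $1/k$, but $D$ stays bounded. Its $S$-wave entry is
$(1-w)\,dk/ds$ with $1-w=\mathcal O(k)$, and its other $\chi_{c1}p$ entries contain
$k^{\ell+\ell'}dk/ds$ with $\ell+\ell'\ge1$. Moreover, the $g_n$ enter $R$ only
through integrals. For $g_n=1/(z_n-t)$, with $z_n$ the complex squared mass of a
resonance, $\Phi$ and $\partial_s\Phi$ grow at most like $\ln|z_n-\tau|$. The
integral over $\mathcal C$ is bounded uniformly in $z_n$, because a logarithm is
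integrable. We bound $U'$, $V'$ and $b'$ by Cauchy's estimate and $F$ by
Eq.~\eqref{eq:sol}. For $0<k\le\Lambda/2$ this gives
\begin{equation}
 \|R\|\le C\,\|Z^{-1}\|\big(1+\|Z^{-1}\|\big)
 \Big(1+\sum_n\big|\ln|(z_n-\tau)/\Lambda^2|\big|\Big).
 \label{eq:Rbound}
\end{equation}
The constant $C$ depends on $U$, $V$, $b_0$ and the $P_n$, but not on $k$ or on the
masses and widths of the resonances. In contrast, the first term of
Eq.~\eqref{eq:main} behaves like $1/[k\,(z_n-\tau)]$.

The role of $Z^{-1}$ depends on the dynamics. For an analytic $K$-matrix one can set
$U=1$. Above threshold one then has
$|\det Z|=|\det(1-i\kappa^{1/2}K\kappa^{1/2})|\ge1$, so $Z^{-1}$ is bounded. For a
shallow $S$-wave $\chi_{c1}p$ bound or virtual state one sets $V=1$. The large factor
$Z^{-1}=T$ then multiplies both terms of Eq.~\eqref{eq:main}, and $R$ is an
effective-range correction, of relative order $k/\Lambda$ for a natural range. A
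narrow state of different origin, with mass $M_P$ and width $\Gamma_P$, is a pole of
$K$. It gives $Z^{-1}U'F\sim F/(M_P\Gamma_P)$ and thus appears as a large,
rapidly varying $R$.

Let us check Eq.~\eqref{eq:main} against known results. For $k\to0$ it gives
$F=F(0)+ikTY_e^\dagger\A_e+\dots$, which is the cusp formula. The loop of
Ref.~\cite{Guo16} corresponds to an $S$ wave, $U=1$, first order in $V$ and
$f=1/(z-t)$. Equation~\eqref{eq:sol} becomes
\begin{equation}
 F=-\frac{iV}{2q}\,\ln\big[z-\tau(k)\big]+\text{analytic}\,,
 \label{eq:log}
\end{equation}
which contains the cusp and Schmid's logarithm in one expression. For the pionic
decay, $\tau=3.382+2.630\,k-0.23\,k^2-1.76\,k^3+\dots$ in GeV units. With
$\sqrt z=(1.9-i\,0.1)$~GeV the logarithm is singular at $k=(0.079-i\,0.147)$~GeV.
This is $W=(4439-i\,16)$~MeV, as found in Ref.~\cite{Guo16}.

The remainder can be seen explicitly in the nonrelativistic triangle. We take
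$f(\bm l)=1/[(\bm l-Q\hat{\bm z})^2-\nu^2]$ with fixed $Q>0$ and $\nu$ in the first
quadrant. Then
\begin{align}
 I_{\rm NR}&=4\pi\int\frac{d^3l}{(2\pi)^3}\,\frac{f(\bm l)}{l^2-k^2-i0}
 =\frac i{2Q}\ln\frac{\nu+k+Q}{\nu+k-Q}\,,\nonumber\\
 \frac{dI_{\rm NR}}{dk}&=i\Big(1-\frac kQ\Big)f(k\hat{\bm z})
 -\frac{ik}{Q\,[(\nu+Q)^2-k^2]}\,.
 \label{eq:NR}
\end{align}
The first term is the edge term, with $1-k/Q$ in place of $w$. The ratio of the
second term to the first has modulus $k|\nu+k-Q|/|(Q-k)(\nu+k+Q)|$. It is below 2\%
for values that mimic the $N^*(1900)$ loop at 4457~MeV, namely $Q=0.8$~GeV,
$k=0.11$~GeV and $\nu=(0.72+i\,0.15)$~GeV.

The first consequence of Eq.~\eqref{eq:main} concerns the Argand diagram. Loops are
known to produce counterclockwise arcs that resemble a
resonance~\cite{Guo15,NakamuraZ}. The direction of the tangent, which a constant
background does not affect, distinguishes the two. Up to $R$, it is the phase of
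$iTY_e^\dagger\A_e$. For one resonance of any spin and weak rescattering, the only
rapidly varying part of this phase above threshold is $-\arg(z-\tau)$. Over an
interval $\Delta\tau$ it changes by at most
\begin{equation}
 \Theta=2\arctan\frac{\Delta\tau}{2\,|{\rm Im}\,z|}<180^\circ .
 \label{eq:turn}
\end{equation}
The tangent of a Breit--Wigner circle already turns by $180^\circ$ between the
half-maximum points. For the $P_c(4457)$ this interval has
$\Delta\tau\le0.11$~GeV$^2$ in either decay. This gives $\Theta\simeq16^\circ$ for
the above $N^*(1900)$, and $\Theta<54^\circ$ for any resonance near 1.9~GeV broader
than 60~MeV.

Below threshold the edge term is continued to $k=i|k|$, where
${\rm Im}\,\tau=2q|k|$. At 4440~MeV this is equivalent to adding about 150~MeV to
the width of every resonance near 1.9~GeV. The closeness of $(4439-i\,16)$~MeV to
the $P_c(4440)$ parameters therefore does not signal a narrow peak.

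The second consequence requires no phase measurement. We write the $J/\psi p$
spectrum as $n(W)=d\Gamma/dW=\|\Psi\|^2$, with
$\Psi=B+(8Wqk_\psi)^{1/2}F_\psi$. The index $\psi$ selects the $J/\psi p$ waves. The
vector $B$ contains arbitrary backgrounds in these waves, and one further component
for the rest of the rate. The $\chi_{c1}p\to J/\psi p$ cross section in the spin
state defined by $\A_e$ is
\begin{equation}
 \sigma_\psi=\frac{4\pi k_\psi}{k\,\rho_e}\,
 \big\|(TY_e^\dagger\A_e)_\psi\big\|^2\,,\qquad \rho_e=\|\A_e\|^2 .
\end{equation}
Let $r$ be the part of $d\Psi/dW$ that comes from $B$, from the phase-space factor
and from $R$. We call $\beta={\rm Re}\,(\Psi^\dagger r)/\|\Psi\|$ the background
slope. Equations~\eqref{eq:w} and~\eqref{eq:main} and the Cauchy--Schwarz inequality
give
\begin{equation}
 \left|\frac{d\sqrt n}{dW}-\beta\right|\le
 w\,\frac{dk}{dW}\sqrt{\frac{2Wq\,x\,\rho_e}{k}}\,,\qquad
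 x=\frac{k^2\sigma_\psi}{\pi}\,.
 \label{eq:slope}
\end{equation}

For $S$-wave rescattering $x$ is a transition probability, so $x\le1$. With $x=1$
the right-hand side contains only kinematic factors and the measured density
$\rho_e$, although interference with the background is fully allowed. The constant
cannot be improved. At any given energy, a purely off-diagonal two-channel
$K$-matrix with $K_{12}^2\,kk_\psi=1$ has $x=1$, and $B$ can be chosen to make $\Psi$
parallel to the edge term.

The third consequence is that the same Dalitz plot carries information on the
cross section. We differentiate $\rho(s,t)$ with respect to $s$ at fixed $t$. The
$g_n(t)$ do not change, and the azimuthal averages of the polynomials in
Eq.~\eqref{eq:amp} are regular in $s$. On the edge, the remaining contribution is
$2\,{\rm Re}\,(\A_e^\dagger Y_eF')$. The matrix $Y_eTY_e^\dagger$ is the forward
elastic amplitude, so Eq.~\eqref{eq:main} and the optical theorem lead to
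\begin{equation}
 \frac{\partial\rho}{\partial k^2}\bigg|_{t=\tau}
 =-\,w\,\frac{\sigma_{\rm tot}}{4\pi}\,\rho_e+\dots\,.
 \label{eq:optical}
\end{equation}
Here $\sigma_{\rm tot}\ge\sigma_\psi$ is the total $\chi_{c1}p$ cross section in the
same spin state. The dots stand for the regular terms and for the contribution of
$R$. Their natural size corresponds to a cross section of
$4\pi/\Lambda^2\simeq30$~mb. Equation~\eqref{eq:optical} is thus useful for large
cross sections, and close to threshold, where $\sigma_{\rm tot}\propto1/k$.

We now estimate what these results mean for the data. The measured ratios of
branching fractions are~\cite{LHCb17,LHCb21,LHCb14}
\begin{equation}
 \frac{\mathcal B(\chi_{c1}pK)}{\mathcal B(J/\psi pK)}=0.242(21)\,,\quad
 \frac{\mathcal B(\chi_{c1}p\pi)}{\mathcal B(\chi_{c1}pK)}=0.066(10)\,,\quad
 \frac{\mathcal B(J/\psi p\pi)}{\mathcal B(J/\psi pK)}=0.0824(49)\,.
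\end{equation}
We normalize all rates to the total $J/\psi p\,h$ rate. The area
$\int8Wqk\,dW$ of the $\chi_{c1}p\,h$ Dalitz plot is 11.0~GeV$^4$ for the kaon and
20.2~GeV$^4$ for the pion. The average densities are thus
$\bar\rho=0.0220$~GeV$^{-4}$ and $0.0096$~GeV$^{-4}$, and we write
$\rho_e=y\bar\rho$. The $J/\psi p\,h$ areas are 30.2~GeV$^4$ and 43.5~GeV$^4$. Pure
phase space would give $n_{\rm ps}=1.16$~GeV$^{-1}$ and $0.89$~GeV$^{-1}$ at
4457~MeV.

Consider a peak at $W_0$ with half width $\delta$, and let $k_\pm$ be the momenta at
$W_0\pm\delta$. Integrating Eq.~\eqref{eq:slope} over the two flanks gives
\begin{equation}
 2\sqrt{n(W_0)}-\sqrt{n(W_0-\delta)}-\sqrt{n(W_0+\delta)}\le
 2\big(\sqrt{k_+}-\sqrt{k_-}\big)\max\Big[w\sqrt{2Wq\bar\rho\,xy}\Big]
 +\delta\,\Delta\beta\,,
 \label{eq:peak}
\end{equation}
where $\Delta\beta$ is the spread of $\beta$ over the interval. A constant
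background slope has cancelled. For a Lorentzian of area $\mathcal R$ on a flat
background $n_0$, the left-hand side is $2(\sqrt{n_0+H}-\sqrt{n_0+H/2})$ with
$H=\mathcal R/(\pi\delta)$.

In the following we drop the last term of Eq.~\eqref{eq:peak}. A few MeV is small
compared with the radius of the disc, about 100~MeV, on which a natural background
varies. Near the unitarity limit, however, range corrections of order
$k/\Lambda\simeq0.3$ in the amplitude are possible. The numbers below are therefore
leading-order estimates.

For the $P_c(4457)$ in the kaonic decay, LHCb finds
$\mathcal R=(0.53\pm0.16^{+0.15}_{-0.13})\%$, including
interference~\cite{LHCb19}. At the peak, $w=0.955$ and $2Wq=10.6$~GeV$^2$, and $x=1$
means $\sigma_\psi\simeq100$~mb. Table~\ref{tab} gives the required values of $xy$.
For the central width, $S$-wave rescattering at the unitarity limit still needs a
density 7 to 12 times the average. It must occur on the edge of the
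$\chi_{c1}pK^-$ Dalitz plot, between $m_{pK}=1.94$ and 1.97~GeV. Raising the width by
one standard deviation lowers the requirement to $y\sigma_\psi\gtrsim40$--75~mb,
which is still very large for an OZI-suppressed transition.

\begin{table}[tbh]
\centering
\begin{tabular}{ccccc}
\hline
$2\delta$ [MeV] & $k_-,\,k_+$ [MeV] & right-hand side [GeV$^{-1/2}$] &
$xy$ for $n_0=n_{\rm ps}$ & $xy$ for $n_0=2n_{\rm ps}$\\
\hline
6.4  & 87.5,\ 131.1 & $0.061\sqrt{xy}$ & 12   & 6.9\\
12.4 & 56.6,\ 147.2 & $0.134\sqrt{xy}$ & 0.75 & 0.41\\
\hline
\end{tabular}
\caption{Smallest values of $xy$ allowed by Eq.~\eqref{eq:peak}, without its last
term, for a peak at 4457.3~MeV with $\mathcal R=0.53\%$ in $\decaytoK$.}
\label{tab}
\end{table}

For the pionic decay and the central $P_c(4457)$ mass and width, the right-hand
side is $0.043\sqrt{xy}$~GeV$^{-1/2}$. The relevant part of the edge is
$m_{p\pi}=1.90$--1.93~GeV. With $n_0=n_{\rm ps}$ and $xy\le1$ one finds
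$\mathcal R\lesssim0.08\%$ for any $N^*$ spectrum. The same fraction as in the
kaonic decay would need $xy\gtrsim30$.

The broad bump discussed in Ref.~\cite{Guo16} is much easier to generate. For weak
$S$-wave rescattering $k\sigma_\psi$ is nearly constant. We integrate
Eq.~\eqref{eq:slope} from threshold over 50~MeV, the bin width of
Ref.~\cite{LHCb14}, up to $k_1=0.274$~GeV. Since $w<1$ there, the change of the
spectrum relative to the smooth background obeys
\begin{equation}
 \frac{|\Delta n|}{n}\lesssim
 2k_1\sqrt{\frac{2Wq\,k_1\sigma_\psi(k_1)\,y\bar\rho}{\pi\,n_{\rm ps}}}
 \simeq9\%\times\sqrt{\frac{y\,\sigma_\psi(k_1)}{1~\text{mb}}}\,.
 \label{eq:broad}
\end{equation}
An effect of 10--20\% is thus allowed if $y\sigma_\psi$ is a few mb.

These estimates do not yet exclude the $\chi_{c1}p$ mechanism. We have not extracted
$y$ from data, and the result for the $P_c(4457)$ depends strongly on its poorly
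known width. Our assumptions also neglect the $\chi_{c1}$ width, narrow structures in
the $\chi_{c1}h$ system, left-hand cuts of $T$, and other thresholds inside the
disc. A peak that violates Eq.~\eqref{eq:peak} for every slowly varying $\beta$
therefore calls for additional physics, but not necessarily for a pole. The nearby
$\Sigma_c\bar D^*$ and $\Lambda_c(2595)\bar D$ thresholds are obvious
candidates~\cite{LHCb19,Nakamura,Burns}. The derivation applies to any pair of
narrow hadrons, so a triangle explanation based on another pair can be tested in the
same way with its own Dalitz plot.

In summary, the singular part of the energy derivative of a rescattering amplitude
is fixed by the two-body scattering amplitude and by the physical decay amplitude on
the edge of the Dalitz plot. For $\decaytopi$ and $\decaytoK$ this replaces a chosen
loop of free normalization by a relation valid for the whole $N^*$ or $\Lambda^*$
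spectrum, to all orders in the rescattering. A measurement of the
$\Lambda_b\to\chi_{c1}p\,h$ event density along the edge, within about 15~MeV of the
$\chi_{c1}p$ threshold, would limit how much of the $P_c(4457)$ this mechanism can
produce.

\begin{thebibliography}{99}

\bibitem{LHCb15} R.~Aaij {\it et al.} [LHCb], Phys. Rev. Lett. {\bf 115}, 072001
(2015).

\bibitem{LHCb19} R.~Aaij {\it et al.} [LHCb], Phys. Rev. Lett. {\bf 122}, 222001
(2019) [arXiv:1904.03947].

\bibitem{LHCb14} R.~Aaij {\it et al.} [LHCb], JHEP {\bf 07}, 103 (2014).

\bibitem{LHCb16} R.~Aaij {\it et al.} [LHCb], Phys. Rev. Lett. {\bf 117}, 082003
(2016) [arXiv:1606.06999].

\bibitem{Du} M.-L.~Du {\it et al.}, Phys. Rev. Lett. {\bf 124}, 072001 (2020).

\bibitem{WangDu} W.-J.~Wang, M.-L.~Du, F.-K.~Guo and B.~Wu, arXiv:2609.24231.

\bibitem{Nakamura} S.~X.~Nakamura, Phys. Rev. D {\bf 103}, L111503 (2021)
[arXiv:2103.06817].

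\bibitem{Burns} T.~J.~Burns and E.~S.~Swanson, Phys. Rev. D {\bf 106}, 054029
(2022) [arXiv:2207.00511].

\bibitem{Landau} L.~D.~Landau, Nucl. Phys. {\bf 13}, 181 (1959).

\bibitem{Coleman} S.~Coleman and R.~E.~Norton, Nuovo Cim. {\bf 38}, 438 (1965).

\bibitem{review} F.-K.~Guo, X.-H.~Liu and S.~Sakai, Prog. Part. Nucl. Phys.
{\bf 112}, 103757 (2020) [arXiv:1912.07030].

\bibitem{Guo15} F.-K.~Guo, U.-G.~Mei{\ss}ner, W.~Wang and Z.~Yang, Phys. Rev. D
{\bf 92}, 071502 (2015).

\bibitem{Liu15} X.-H.~Liu, Q.~Wang and Q.~Zhao, Phys. Lett. B {\bf 757}, 231
(2016).

\bibitem{Guo16} F.-K.~Guo, U.-G.~Mei{\ss}ner, J.~Nieves and Z.~Yang, Eur. Phys. J.
A {\bf 52}, 318 (2016) [arXiv:1605.05113].

\bibitem{Bayar} M.~Bayar, F.~Aceti, F.-K.~Guo and E.~Oset, Phys. Rev. D {\bf 94},
074039 (2016) [arXiv:1609.04133].

\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. {\bf 73}, 1002 (1948).

\bibitem{Cabibbo} N.~Cabibbo, Phys. Rev. Lett. {\bf 93}, 121801 (2004).

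\bibitem{Schmid} C.~Schmid, Phys. Rev. {\bf 154}, 1363 (1967).

\bibitem{Szczepaniak} A.~P.~Szczepaniak, Phys. Lett. B {\bf 757}, 61 (2016)
[arXiv:1510.01789].

\bibitem{Debastiani} V.~R.~Debastiani, S.~Sakai and E.~Oset, Eur. Phys. J. C
{\bf 79}, 69 (2019) [arXiv:1809.06890].

\bibitem{Sakthivasan} A.~S.~Sakthivasan, M.~Mai, A.~Rusetsky and M.~D\"oring,
arXiv:2407.17969.

\bibitem{WangLiuZhao} J.~Wang, X.-H.~Liu and Q.~Zhao, arXiv:2611.22424.

\bibitem{LHCb17} R.~Aaij {\it et al.} [LHCb], Phys. Rev. Lett. {\bf 119}, 062001
(2017) [arXiv:1704.07900].

\bibitem{LHCb21} R.~Aaij {\it et al.} [LHCb], JHEP {\bf 05}, 095 (2021)
[arXiv:2103.04949].

\bibitem{KT} N.~N.~Khuri and S.~B.~Treiman, Phys. Rev. {\bf 119}, 1115 (1960).

\bibitem{Aitchison15} I.~J.~R.~Aitchison, arXiv:1507.02697.

\bibitem{NakamuraZ} S.~X.~Nakamura and K.~Tsushima, Phys. Rev. D {\bf 100}, 051502
(2019) [arXiv:1901.07385].

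\end{thebibliography}

\end{document}
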